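\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{open}{Open Problem}

\title[A criterion for multiplicity]{A criterion for multiplicity in non-coercive elliptic problems with natural growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study divergence-form equations with natural growth in the gradient, a source $f$ and a small non-coercive term $\lambda c(x)u$. We show that loss of uniqueness is governed by one number, the first value $t^*$ of $t$ for which the equation with $\lambda=0$ and source $f+tc$ has no bounded solution. If the gradient term is convex, a second solution of size $O(1/\lambda)$ exists for all small $\lambda$ if and only if $t^*$ is finite. Without convexity, for instance for $\mu(x)|\nabla u|^2$ with any bounded measurable $\mu$, the same criterion decides bifurcation from infinity at this rate for generic sources, and an example shows that it can fail for particular ones. The gradient term need not be coercive anywhere, and the domain and the leading coefficients need no regularity.
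\end{abstract}
\maketitle

\section{Introduction}

Dirichlet problems of the form
\begin{equation}\label{P}\tag{$P_\lambda$}
-\mathrm{div}(A(x)\nabla u)=\lambda c(x)u+H(x,\nabla u)+f(x),\quad u\in H^1_0(\Omega)\cap L^\infty(\Omega),
\end{equation}
in which $H$ grows at most quadratically in the gradient, are said to have natural growth. The standard example is
\begin{equation}\label{model}
H(x,\xi)=\mu(x)|\xi|^2,\qquad \mu\in L^\infty(\Omega).
\end{equation}
When $\lambda c\le0$ there is a general theory of existence \cite{BMP92,FM} and uniqueness \cite{BM,ACJT2}, which requires no sign condition on $H$.

Jeanjean and Sirakov \cite{JS} showed that existence persists, in the same generality, under a small zero order term of the opposite sign. For \eqref{model} with a constant $\mu\neq0$ they also found a second solution. They asked whether this remains true for $0<\mu_1\le\mu(x)\le\mu_2$ and, more broadly, whether there is a multiplicity theorem for general non-coercive problems with natural growth. The first question has been answered in smooth domains, beginning with \cite{ACJT}. The present paper is about the second.

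The known non-variational proofs of multiplicity start from an a priori bound for all solutions, and obtain it from a lower bound on $H$. We use no such bound. We show instead that {\it the second solution of \eqref{P} comes from the loss of solvability of the problem with $\lambda=0$, as its source moves in the direction $c$}. This principle always holds when $H$ is convex in the gradient, and it holds generically, but not always, when $H$ is not.

The next section contains the statements and a comparison with earlier work. Section \ref{frame} describes the method, and Sections \ref{zero}--\ref{proofs} contain the proofs. In Section \ref{final} we give the counterexample and list some open problems.

\section{Main Results}

Throughout, $\Omega\subset\R^N$, $N\ge1$, is an arbitrary bounded domain, $\lambda>0$, and $c,f\in L^p(\Omega)$ with $\max\{1,N/2\}<p<\infty$. We assume that, for some $\nu,m>0$ and $0\le b\in L^{2p}(\Omega)$,
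$$
\mathbf{(H1)}\;\left\{\begin{array}{c}
A\in L^\infty(\Omega)^{N\times N},\qquad \langle A(x)\xi,\xi\rangle\ge\nu|\xi|^2,\\[4pt]
H\mbox{ is a Carath\'eodory function},\qquad H(x,0)=0,\\[4pt]
|H(x,\xi)-H(x,\eta)|\le\big(b(x)+m|\xi|+m|\eta|\big)|\xi-\eta|.
\end{array}\right.
$$
Let $\D$ be the set of all $g\in L^p(\Omega)$ for which
\begin{equation}\label{Q}\tag{$Q_g$}
-\mathrm{div}(A(x)\nabla u)=H(x,\nabla u)+g(x),\quad u\in H^1_0(\Omega)\cap L^\infty(\Omega),
\end{equation}
has a solution. We shall see that the solution is unique and that $\D$ is an open set containing $0$. We always suppose that $f\in\D$, we call $u_0$ the solution of $(Q_f)$, and we set
$$
t^*=\inf\{t>0\;:\;f+tc\notin\D\}\in(0,\infty].
$$
For small $\lambda$, problem \eqref{P} has a solution $u_\lambda$ which tends uniformly to $u_0$ as $\lambda\to0$ (Lemma \ref{open}). The question is whether there are others.

\begin{theorem}\label{convex}
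Assume that (H1) holds and that $H(x,\cdot)$ is convex. Let $c\in L^p(\Omega)$ and $f\in\D$ have arbitrary signs.
\begin{itemize}
\item[(i)] If $t^*<\infty$, then for every small $\lambda$ problem \eqref{P} has a second solution $U_\lambda$, and $\lambda\|U_\lambda\|_\infty\to t^*$ as $\lambda\to0$.
\item[(ii)] Let $0<T<t^*$ (any $T>0$ if $t^*=\infty$). For small $\lambda$, the only solution with $\lambda\|u\|_\infty\le T$ is $u_\lambda$.
\item[(iii)] There is a discrete set $\Sigma\subset[t^*,\infty)$, with $\sum_{T\in\Sigma}T^{-p}<\infty$, which contains every finite positive limit of $\lambda_n\|u_n\|_\infty$, where $\lambda_n\to0$ and $u_n$ solves $(P_{\lambda_n})$.
\end{itemize}
\end{theorem}

Next we drop convexity. In its place we only ask for some smoothness in the gradient variable:
$$
\mathbf{(H2)}\qquad H(x,\cdot)\in C^{1,1}(\R^N)\quad\mbox{and}\quad|D^2_\xi H|\le2m .
$$
Both (H1) and (H2) hold for $H=\langle M(x)\xi,\xi\rangle$, with any bounded measurable matrix $M$.

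\begin{theorem}\label{generic}
Assume (H1), (H2) and $c\ge0$. There is a dense $G_\delta$ subset $\mathcal G$ of $\D$ such that for $f\in\mathcal G$ the following are equivalent.
\begin{itemize}
\item[(a)] $t^*<\infty$.
\item[(b)] There are $\lambda_n\to0$ and solutions $u_n$ of $(P_{\lambda_n})$, uniformly bounded below, such that $\|u_n\|_\infty\to\infty$ and $\lambda_n\|u_n\|_\infty$ is bounded.
\end{itemize}
In that case one can have $\lambda_n\|u_n\|_\infty\to t^*$, and $(P_{\lambda_n})$ has at least two solutions for large $n$. The implication (b)$\Rightarrow$(a) holds for every $f\in\D$.
\end{theorem}

In general $\mathcal G\ne\D$, and convexity cannot be removed from Theorem \ref{convex}; see Proposition \ref{counter}. For the model \eqref{model} with a continuous coefficient we get all small $\lambda$ instead of a sequence. Here $\mu$ may vanish to any order and have infinitely many nodal domains.

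\begin{theorem}\label{nodal}
Assume (H1) and \eqref{model}, where $\mu$ is continuous, $\mu^+\not\equiv0$ and $|\Omega\cap\partial\{\mu>0\}|=0$. For all $(c,f)$ in an open dense subset of $\{c\in L^p(\Omega):c\ge0\}\times\D$, problem \eqref{P} has at least two solutions for every small $\lambda$.
\end{theorem}

The finiteness of $t^*$ can be checked with a single test function.

\begin{proposition}\label{test}
Let $H=\langle M(x)\xi,\xi\rangle$ with $M$ bounded and symmetric. Suppose that $\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ and $\zeta\in L^2(\Omega)^N$ satisfy
$$
M\ge0\quad\mbox{and}\quad A^T\nabla\varphi=M^{1/2}\zeta\qquad\mbox{a.e. on }\{\varphi\ne0\}.
$$
Then $\int g\varphi^2\le\|\zeta\|_2^2$ for all $g\in\D$. In particular, if $\int c\varphi^2>0$ then $t^*<\infty$ for every $f\in\D$.
\end{proposition}

\begin{remark}\label{ball}
Such a $\varphi$ exists if $M\ge\mu_1I>0$ on one ball in which $c^+\not\equiv0$: take a cut-off function concentrated at a Lebesgue point of $c$ where $c>0$. Outside this ball, $M$ is an arbitrary nonnegative matrix in Theorem \ref{convex} and an arbitrary matrix in Theorem \ref{generic}.
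\end{remark}

\begin{remark}
There need not be such a ball. If $\mu$ is the characteristic function of a spherical shell whose convex hull lies in $\Omega$, and $c\gneqq0$ is supported in the hole, then $t^*<\infty$ although $\mu c\equiv0$. If $A=I$, $c=1$, $f=0$ and $\Omega$ is the unit ball, $N\ge2$, then a radial $\varphi$ gives $t^*<\infty$ for $H=(x\cdot\xi)^2$. For $H=\xi_1^2$, which also has rank one, $t^*=\infty$, because $-tx_2^2/2$ is a supersolution for the source $t$ (see Lemma \ref{Dconvex}).
\end{remark}

We now review earlier work on multiplicity. Particular cases with constant $\mu$ appeared in \cite{Si,AB}, before \cite{JS}. Still with $\mu$ constant, variational methods were extended to sign-changing zero order terms in \cite{JR,DF2}. Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT} brought in degree theory and treated $\mu(x)\ge\mu_1>0$ with $c,f\gneqq0$. De Coster and Jeanjean \cite{DJ} removed the sign condition on $f$ when $p>N$. Souplet \cite{So} allowed $\mu\ge0$ to vanish, for $N\le5$, provided $\mu$ and $c$ are bounded below on a common ball; he needed further hypotheses for $N\ge3$. De Coster, Fern\'andez and Jeanjean \cite{DFJ} considered the coefficient $\lambda c^+-c^-$ and let $\mu$ change sign, assuming that $\mu\ge\mu_1>0$ and $c^-=0$ in a neighborhood of the support of $c^+$. Rend\'on and Soares \cite{RS} treated Dini continuous $A$ and uniformly positive $M$. There are also versions for the $p$-Laplacian \cite{DF1} and for fully nonlinear operators \cite{NS}, which we do not consider here.

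The non-variational results in this list need a regular boundary and a gradient term which is coercive on part of the domain. In return they bound all solutions and describe global continua, which our theorems do not. To our knowledge, no necessary and sufficient condition was known, nor any multiplicity result when $\mu$ changes sign inside the support of $c^+$.

The number $t^*$ has appeared in another context. For $A=I$, $H=|\xi|^2$, $c=1$, bounded $f$ and smooth $\Omega$ it is, up to a sign convention, the ergodic constant of Lasry and Lions \cite{LL}. Porretta \cite{Po} showed that this constant describes the blow-up of the coercive problem, as $\lambda\to0^-$, when the limit problem has no solution. Theorem \ref{convex} gives it a similar role on the non-coercive side.

\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}{\small
\item We put $X=H^1_0(\Omega)\cap L^\infty(\Omega)$ and $\widetilde X=H^1(\Omega)\cap L^\infty(\Omega)$.
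\item We write $Lu=-\mathrm{div}(A\nabla u)$ and $Fu=Lu-H(x,\nabla u)$. Inequalities such as $Fu\le g$, for $u\in\widetilde X$, are tested with nonnegative functions of $X$. Note that $F(u+k)=Fu$ for constant $k$, and that $|H(x,\xi)|\le(m+1)|\xi|^2+b^2$.
\item We fix $q$ with $\max\{1,N/2\}<q<p$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$. The closure $\ov\D$ and the boundary $\partial\D$ are taken in $L^p(\Omega)$.
\item Suprema are essential suprema, sets are identified up to null sets, $E^c=\Omega\setminus E$, and $C$ denotes constants which may change from line to line.}
\end{enumerate}

\section{Discussion and outline of the proofs}\label{frame}

Suppose that $u$ solves \eqref{P} with $\lambda$ small and $\lambda\sup u$ close to $T$. The source $f+\lambda cu$ is then of order one while $u$ is very large. Natural growth forces $u$ to stay within a bounded distance of its supremum on a set $P$ of positive measure, which we call a plateau. On $P$ the source is nearly $f+Tc$, and we shall deduce that
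\begin{equation}\label{res}
f+Tc\chi_P\in\partial\D .
\end{equation}
If \eqref{res} fails for every plateau, the sphere $\lambda\|u\|_\infty=T$ contains no solution. If also $T>t^*$, the degree in the corresponding ball is zero, and this gives a second solution. So one empty sphere replaces the a priori bound, and what happens outside it is irrelevant.

The difficulty is to find such a $T$, since we know almost nothing about the shape or the number of the plateaus. When $H$ is convex, we prove that each plateau splits $\ov\D$ into a product: admissible sources can be chosen independently on $P$ and on $P^c$. It follows that distinct values of $T$ in \eqref{res} are carried by disjoint sets, none of which can be small. Hence these values are isolated.

When $H$ is not convex there may be no such $T$. We then construct, between a subsolution and a supersolution, a large solution for a slightly modified source. The inverse function theorem makes it persist for an open set of sources, and Baire's theorem gives Theorem \ref{generic}. This passage from a dense to a residual set of sources is in the spirit of Bahri's work on superlinear problems \cite{Ba}.

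Section \ref{zero} contains the estimates for \eqref{Q}. Plateaus are studied in Section \ref{geometry} and the degree is computed in Section \ref{degree}. Section \ref{proofs} completes the proofs.

\section{The problem without zero order term}\label{zero}

We assume (H1) from now on. We use the following form of the method of sub- and supersolutions \cite[Theorem 3.1]{BMP88}.

\begin{lemma}\label{subsuper}
Let $B$ be a Carath\'eodory function with $|B(x,s,\xi)|\le\beta(|s|)(k(x)+|\xi|^2)$, where $\beta$ is nondecreasing and $k\in L^1(\Omega)$. Let $\un u\le\ov u$ in $\widetilde X$ satisfy $\un u^+,\ov u^-\in H^1_0(\Omega)$,
$L\un u\le B(x,\un u,\nabla\un u)$ and $L\ov u\ge B(x,\ov u,\nabla\ov u)$. Then $Lu=B(x,u,\nabla u)$ has a solution $u\in X$ with $\un u\le u\le\ov u$.
\end{lemma}

We also use Kato's inequality: if $v_i\in\widetilde X$ and $Fv_i\ge g_i$, then
\begin{equation}\label{kato}
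F\min\{v_1,v_2\}\ge g_1\chi_{\{v_1<v_2\}}+g_2\chi_{\{v_1\ge v_2\}} .
\end{equation}
To see this, test the two inequalities with $\theta\varphi$ and $(1-\theta)\varphi$, where $\theta=\min\{(v_2-v_1)^+/\eps,1\}$. Add them, discard the nonpositive term $\int\varphi\langle A\nabla(v_1-v_2),\nabla\theta\rangle$, and let $\eps\to0$. The corresponding statement holds for the maximum of two subsolutions.

\begin{lemma}\label{stamp}
Let $K>0$, $G\in L^q(\Omega)$, and let $W\in\widetilde X$ satisfy $W^+\in H^1_0(\Omega)$,
$$
W\le K,\qquad LW\le K|\nabla W|^2+G,\qquad\|G^+\chi_{\{W>0\}}\|_q\le K .
$$
Then $\|\nabla W^+\|_2\le C$. If $\sup W\ge1$, then also $|\{W>0\}|\ge1/C$. The constant $C$ depends only on $K,\nu,q$ and $\Omega$.
\end{lemma}

\begin{proof}
Put $k=K/\nu$ and $Z=e^{kW^+}-1$. For $l\ge0$, testing with $ke^{kW}(Z-l)^+$ absorbs the quadratic term and gives
$$
\nu\int|\nabla(Z-l)^+|^2\le ke^{kK}\int G^+\chi_{\{W>0\}}(Z-l)^+ .
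$$
The choice $l=0$ gives the first assertion. Fix $r$ with $\max\{1,N/2\}<r<q$. By Stampacchia's estimate \cite{St} and H\"older's inequality,
$\|Z\|_\infty\le C\|G^+\chi_{\{W>0\}}\|_r\le C|\{W>0\}|^{1/r-1/q}$, which gives the second.
\end{proof}

The next lemma is a quantitative comparison principle. It is essential that its constants depend on only one of the two functions. The proof combines an exponential perturbation, as in \cite{BM}, with De Giorgi's idea of counting disjoint level strips.

\begin{lemma}\label{comp}
For each $R>0$ there are $\delta_0,C_0>0$ with the following property. Let $u,v\in\widetilde X$ and $g_1,g_2\in L^q(\Omega)$ satisfy $Fu\le g_1$, $Fv\ge g_2$ and $(u-v)^+\in H^1_0(\Omega)$. Assume that $\|v\|_\infty+\|g_2\|_q\le R$ or that $\|u\|_\infty+\|g_1\|_q\le R$. If
$$
e:=\|(g_1-g_2)^+\chi_{\{u>v\}}\|_q\le\delta_0,
$$
then $u-v\le C_0\,e$.
\end{lemma}

\begin{proof}
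The substitution $(u,v,H(x,\xi))\mapsto(-v,-u,-H(x,-\xi))$ exchanges the two cases, so we treat the first. Put $w=u-v$ and suppose $s:=\sup w>0$. By (H1),
$$
Lw\le(b+2m|\nabla v|+m|\nabla w|)|\nabla w|+g_1-g_2 .
$$
Let $k=(3m+4)/\nu$ and $\psi=e^{-k(v+R)}\in[e^{-2kR},1]$. Then
$$
L\psi\le k\psi\big(-(2m+3)|\nabla v|^2+b^2+|g_2|\big).
$$
Put $\delta_1=1/(2mk)$. For $\delta>0$ with $e\le\delta\le\min\{\delta_1,s/4\}$ define
$$
Y=3+\psi-(s-w)/\delta .
$$
We have $|\nabla w|/\delta\le|\nabla Y|+k\psi|\nabla v|$, and hence
\begin{align*}
b|\nabla w|/\delta&\le|\nabla Y|^2+k\psi|\nabla v|^2+(k+1)b^2,\\
2m|\nabla v||\nabla w|/\delta&\le m^2(k\psi)^{-1}|\nabla Y|^2+(2m+1)k\psi|\nabla v|^2,\\
m|\nabla w|^2/\delta&\le2m\delta_1|\nabla Y|^2+k\psi|\nabla v|^2 .
\end{align*}
The terms in $|\nabla v|^2$ cancel against $L\psi$. With $K$ independent of $\delta$, we get
$$
LY\le K|\nabla Y|^2+(2k+1)b^2+k|g_2|+(g_1-g_2)/\delta .
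$$
Moreover $3\le\sup Y\le4$ and $Y\le w/\delta$, so that $Y^+\in H^1_0(\Omega)$ and $\{Y>0\}\subset\{u>v\}$. Lemma \ref{stamp}, applied to $Y$ and to $Y-2$, gives $\|\nabla Y^+\|_2\le C$ and $|\{Y>2\}|\ge1/C$. By Poincar\'e's inequality in $W^{1,1}_0(\Omega)$,
$$
2|\{Y>2\}|\le\|\min\{Y^+,2\}\|_1\le C\|\nabla Y^+\|_2\,|\{0<Y<2\}|^{1/2}.
$$
Since $\{0<Y<2\}\subset\{\delta<s-w<4\delta\}$, the latter set has measure at least some $\theta>0$, which depends only on $R$ and the fixed data.

Fix an integer $n\ge|\Omega|/\theta$. The strips corresponding to $\delta=4^{-j}\min\{\delta_1,s/4\}$, $0\le j\le n$, are disjoint, so they cannot all have measure at least $\theta$. Therefore $4^{-n}\min\{\delta_1,s/4\}<e$. This is the assertion, with $\delta_0=4^{-n}\delta_1$ and $C_0=4^{n+1}$.
\end{proof}

The case $e=0$ is the comparison principle. Thus for $g\in\D$ the solution of \eqref{Q} is unique. We denote it by $Sg$; the map $S$ is nondecreasing.

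\begin{lemma}\label{resolvent}
For every $g\in L^p(\Omega)$ the equation $Fu+u=g$ has a unique solution $u=Jg\in X$. The map $J:L^p(\Omega)\to L^\infty(\Omega)$ is continuous and compact.
\end{lemma}

\begin{proof}
Let $g$ lie in a bounded subset of $L^p(\Omega)$, and put $k=(m+1)/\nu$. If $K$ is large, $h=(b^2+|g|-K)^+$ is uniformly small in $L^q(\Omega)$. The contraction principle then gives $z\in X$ with $0\le z\le1$ and $Lz=kh(1+z)$. The function $\ov u=K+k^{-1}\log(1+z)$ satisfies $L\ov u\ge h+(m+1)|\nabla\ov u|^2$. So $\ov u$ is a supersolution and $-\ov u$ a subsolution, and Lemma \ref{subsuper} gives a solution with $|u|\le\ov u$. Uniqueness and continuity follow from Lemma \ref{comp}, because $(g-u)-(g'-v)\le g-g'$ on $\{u>v\}$.

Let $(g_n)$ be bounded in $L^p(\Omega)$. Then $u_n=Jg_n$ is bounded in $L^\infty(\Omega)$ and, by Lemma \ref{stamp}, in $H^1_0(\Omega)$. So a subsequence converges in measure. For $\eta>0$ apply Lemma \ref{comp} to $u_n-\eta$ and $u_l$. Here $e\le C|\{u_n-u_l>\eta\}|^{1/q-1/p}\to0$ as $n,l\to\infty$. Hence the subsequence is Cauchy in $L^\infty(\Omega)$.
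\end{proof}

\begin{lemma}\label{open}
\begin{itemize}
\item[(i)] If $g\in L^p(\Omega)$ and $F\un u\le g\le F\ov u$ for some $\un u,\ov u\in\widetilde X$, then $g\in\D$. In particular, a function lying between two elements of $\D$ is in $\D$.
\item[(ii)] For each $R$ there are $r,C>0$ such that, if $g_0\in\D$, $\|g_0\|_p+\|Sg_0\|_\infty\le R$ and $\|g-g_0\|_p\le r$, then $g\in\D$ and $\|Sg-Sg_0\|_\infty\le C\|g-g_0\|_p$.
\item[(iii)] There is $\eps_0>0$ such that, for small $\lambda$, \eqref{P} has exactly one solution $u_\lambda$ with $\lambda\|u_\lambda\|_\infty\le\eps_0$. Moreover $\|u_\lambda-u_0\|_\infty\le C\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add constants so that $\un u\le0\le\ov u$ and use Lemma \ref{subsuper}.

For (ii), let $\tau$ be the truncation at $\pm(R+1)$. By Schauder's theorem there is $u=J(g+\tau(u))$, that is, $Fu=g+\tau(u)-u$. Now $\tau(u)-u$ is nonpositive on $\{u>Sg_0\}$ and nonnegative on $\{u<Sg_0\}$. So Lemma \ref{comp} gives $\|u-Sg_0\|_\infty\le C\|g-g_0\|_p\le1$ if $r$ is small, and then $\tau(u)=u$.

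By (ii), $S$ is Lipschitz near $f$. Hence $u\mapsto S(f+\lambda cu)$ is a contraction of the ball $\{\lambda\|u\|_\infty\le\eps_0\}$ when $\eps_0$ and then $\lambda$ are small. This gives (iii).
\end{proof}

\section{Plateaus and the geometry of the set $\D$}\label{geometry}

Let $(g_n)\subset\D$ be bounded in $L^p(\Omega)$, let $u_n=Sg_n$, and suppose that $M_n=\sup u_n\to\infty$. By Lemma \ref{stamp}, for each integer $R$ the functions $(u_n-M_n+R)^+$ are bounded in $H^1_0(\Omega)$ for large $n$. Therefore, along a diagonal subsequence,
\begin{equation}\label{profile}
M_n-u_n\to v\quad\mbox{a.e.},\qquad\mbox{where }v:\Omega\to[0,\infty].
\end{equation}

\noindent{\bf Definition.} {\it A plateau is a set $P=\{v<\infty\}$ obtained in this way. A number $T>0$ is resonant if $f+Tc\chi_P\in\partial\D$ for some plateau $P$.}
\medskip

The family of plateaus does not depend on $c$ or $f$. The next lemma says that blow-up is caused by the values of the source on the plateau alone.

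\begin{lemma}\label{plateau}
Let \eqref{profile} hold and $P=\{v<\infty\}$. If $g\in L^p(\Omega)$ and $g_n\to g$ a.e. on $P$, then $g\notin\D$.
\end{lemma}

\begin{proof}
Suppose $g\in\D$. Put $R=\|Sg\|_\infty$ and $y_n=u_n-M_n+R+1$. Then $Fy_n=g_n$, $\sup(y_n-Sg)\ge1$, and $(y_n-Sg)^+\le u_n^+$ for large $n$. The set $\{y_n>Sg\}$ is contained in $\{M_n-u_n<2R+1\}$. So $(g_n-g)^+\chi_{\{y_n>Sg\}}$ tends to zero a.e., both on $P$ and on $P^c$. Being bounded in $L^p(\Omega)$, it tends to zero in $L^q(\Omega)$. This contradicts Lemma \ref{comp}.
\end{proof}

In the rest of this section $H(x,\cdot)$ is convex, so that $F$ is concave.

\begin{lemma}\label{Dconvex}
A function $g\in L^p(\Omega)$ belongs to $\D$ if and only if $F\ov u\ge g$ for some $\ov u\in\widetilde X$. Consequently $\D$ is convex.
\end{lemma}

\begin{proof}
For small $\eps>0$ we have $\eps g\in\D$. By concavity and $F0=0$, the function $\un u=S(\eps g)/\eps$ satisfies $F\un u\le g$. Now use Lemma \ref{open}(i). The last assertion follows by taking convex combinations of solutions.
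\end{proof}

We say that a measurable set $E$ {\it splits} if
$$
h_1\chi_E+h_2\chi_{E^c}\in\ov\D\qquad\mbox{for all }h_1,h_2\in\ov\D .
$$
Complements and finite intersections of such sets split, so these sets form an algebra. The following lemma is the main step towards Theorem \ref{convex}.

\begin{lemma}\label{split}
Every plateau splits.
\end{lemma}

\begin{proof}
Let $P$ come from \eqref{profile}. It is enough to consider $h_1,h_2\in\D$. For $0<\theta<1$ and $K>0$ put
$$
v_1=(1-\theta)Sh_1,\qquad v_2=(1-\theta)Sh_2+\theta(u_n-M_n)+K .
$$
By concavity, $Fv_1\ge(1-\theta)h_1$ and $Fv_2\ge(1-\theta)h_2+\theta g_n$. With $E=\{v_1<v_2\}$, inequality \eqref{kato} and Lemma \ref{Dconvex} give
\begin{equation}\label{glue}
(1-\theta)(h_1\chi_E+h_2\chi_{E^c})+\theta g_n\chi_{E^c}\in\D .
\end{equation}
Let $R=\|Sh_1-Sh_2\|_\infty$. As $n\to\infty$, $\chi_E\to0$ a.e. on $P^c$ and $\chi_E\to1$ a.e. on $\{\theta v<K-R\}$. So $|E\triangle P|$ is as small as we wish if $K$ and then $n$ are large. Thus $(1-\theta)(h_1\chi_P+h_2\chi_{P^c})$ is within distance $\theta\sup_n\|g_n\|_p$ of $\D$, by \eqref{glue}. Let $\theta\to0$.
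\end{proof}

\begin{lemma}\label{discrete}
Let $d>0$ be such that the open ball of radius $d$ about $f$ lies in $\D$. Then the sum of $T^{-p}$ over all resonant $T$ is at most $(\|c\|_p/d)^p$.
\end{lemma}

\begin{proof}
For a set $E$ which splits, put $\gamma(E)=\sup\{t\ge0:f+tc\chi_E\in\ov\D\}$. Since $\D$ is open and convex and contains $f$, for $t>0$ we have $f+tc\chi_E\in\partial\D$ exactly when $t=\gamma(E)$. If $E$ and $E'$ split, then $f+tc\chi_{E\cup E'}$ lies in $\ov\D$ if and only if both $f+tc\chi_E$ and $f+tc\chi_{E'}$ do. That is,
\begin{equation}\label{min}
\gamma(E\cup E')=\min\{\gamma(E),\gamma(E')\}.
\end{equation}
Let $T_1<\dots<T_k$ be resonant, say $T_i=\gamma(P_i)$ with $P_i$ a plateau. Put $Q_i=\bigcup_{j>i}P_j$ and $E_i=P_i\setminus Q_i$. By \eqref{min}, $\gamma(Q_i)>T_i$ and $\gamma(E_i\cup Q_i)=\gamma(P_i\cup Q_i)=T_i$. Hence $\gamma(E_i)=T_i$, which implies $T_i\|c\chi_{E_i}\|_p\ge d$. The sets $E_i$ are disjoint, so $\sum_i(d/T_i)^p\le\|c\|_p^p$.
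\end{proof}

\section{Solutions below a non-resonant level}\label{degree}

In this section we assume that {\it $H(x,\cdot)$ is convex or $c\ge0$}. In both cases, Lemmas \ref{open} and \ref{Dconvex} show that for $t\ge0$ we have $f+tc\in\D$ exactly when $t<t^*$.

\begin{lemma}\label{level}
Let $T>0$, $\lambda_n\to0$ and $s_n\in[0,1]$. Let $u_n\in X$ be uniformly bounded below, with $\lambda_n\|u_n\|_\infty\to T$ and
$$
Fu_n=g_n:=f+c\big[(1-s_n)\lambda_nu_n+s_nT\big].
$$
Then $T\ge t^*$ and $T$ is resonant.
\end{lemma}

\begin{proof}
We may assume \eqref{profile}; let $P$ be the plateau. Since $\lambda_nM_n\to T$, we have $\lambda_nu_n\to T$ and $g_n\to f+Tc$ a.e. on $P$. By Lemma \ref{plateau}, neither $f+Tc$ nor $g=f+Tc\chi_P$ is in $\D$. It remains to show that $g\in\ov\D$. Note that $|g_n|\le|f|+C|c|$.

If $H(x,\cdot)$ is convex, then $g_n\chi_P+f\chi_{P^c}\in\ov\D$ by Lemma \ref{split}, and these functions tend to $g$ in $L^p(\Omega)$. If $c\ge0$, then $f-C\lambda_nc\le\min\{g_n,g\}\le g_n$. So $\min\{g_n,g\}\in\D$ for large $n$ by Lemma \ref{open}, and again these functions tend to $g$.
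\end{proof}

\begin{proposition}\label{criterion}
If $T>t^*$ is not resonant, then for every small $\lambda$ problem \eqref{P} has a solution $U_\lambda\ne u_\lambda$ with $\lambda\|U_\lambda\|_\infty<T$.
\end{proposition}

\begin{proof}
Choose $\delta\in(0,T)$ with $f-\delta c\in\D$. Put $\un g=f-T|c|$ in the convex case and $\un g=f-\delta c$ otherwise. Then $\un g\in\D$, and $\un g\le f+c\sigma$ whenever $-\delta\le\sigma\le T$. Let $B_r$ be the open ball of radius $r$ about $0$ in $L^\infty(\Omega)$. Consider the compact homotopy
$$
\Phi_s(u)=J\Big(u+f+c\big[(1-s)\max\{\lambda u,-\delta\}+sT\big]\Big),\qquad0\le s\le1 .
$$
A fixed point in $\ov B_{T/\lambda}$ satisfies $Fu\ge\un g$, hence $u\ge S\un g$. For small $\lambda$ the truncation is therefore inactive, and $Fu=f+c[(1-s)\lambda u+sT]$. By Lemma \ref{level} there is no fixed point on $\partial B_{T/\lambda}$ when $\lambda$ is small. Also $\Phi_1$ has no fixed point at all, since $f+Tc\notin\D$. Thus the Leray--Schauder degree satisfies
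$$
\deg(I-\Phi_0,B_{T/\lambda},0)=0 .
$$

Now let $\rho=2\|u_0\|_\infty+1$. For small $\lambda$ we have $\Phi_0(u)=J(u+f+\lambda cu)$ on $\ov B_\rho$. We deform this map to the constant $Jf$, first through $J(u+f+s\lambda cu)$ and then through $J(su+f)$. Fixed points of the first family in $\ov B_\rho$ satisfy $\|u-u_0\|_\infty\le C\lambda$, by Lemma \ref{open}(ii). Fixed points of the second solve $Fu=f-(1-s)u$, and comparison with $u_0\pm\|u_0\|_\infty$ gives $\|u\|_\infty\le2\|u_0\|_\infty$. Hence $\deg(I-\Phi_0,B_\rho,0)=1$, and $\Phi_0$ has a fixed point in $B_{T/\lambda}\setminus\ov B_\rho$. It solves \eqref{P}, and it differs from $u_\lambda\in B_\rho$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $\Sigma$ be the set of resonant numbers $T\ge t^*$. By Lemma \ref{discrete}, $\sum_\Sigma T^{-p}<\infty$, so bounded subsets of $\Sigma$ are finite. For each $K>0$, solutions with $\lambda\|u\|_\infty\le K$ are bounded below by $S(f-K|c|)$. So Lemma \ref{level} with $s_n=0$ gives (iii). Assertion (ii) follows from (iii) and Lemma \ref{open}(iii).

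If $t^*<\infty$, choose $T>t^*$ with $\Sigma\cap(t^*,T]=\emptyset$. Proposition \ref{criterion} gives a solution with $\eps_0<\lambda\|U_\lambda\|_\infty<T$. By (iii), the only possible limit point of $\lambda\|U_\lambda\|_\infty$ is $t^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Test \eqref{Q} with $\varphi^2$. This gives
$$
\int g\varphi^2=\int_{\{\varphi\ne0\}}\Big(2\varphi\langle M^{1/2}\nabla u,\zeta\rangle-\varphi^2|M^{1/2}\nabla u|^2\Big)\le\|\zeta\|_2^2 .
$$
Taking $g=f+tc$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
Call a connected component of $\{\mu>0\}$ or of $\Omega\setminus\ov{\{\mu>0\}}$ a cell. There are countably many cells, and they cover almost all of $\Omega$. We claim that every plateau is a union of cells.

Let \eqref{profile} hold, put $v_n=M_n-u_n+1\ge1$, and let $\varphi$ be a cut-off function supported in a cell. If $\mu>0$ in the cell, testing the equation with $\varphi^2$ bounds $\|\varphi\nabla v_n\|_2$. Otherwise $Lv_n\ge-g_n$ in the cell, and testing with $\varphi^2/v_n$ bounds $\|\varphi\nabla\log v_n\|_2$. In both cases, on a ball $B$ compactly contained in the cell, $\log v_n$ minus its mean is bounded in $L^2(B)$. If the means have a bounded subsequence, then $v<\infty$ a.e. in $B$. If not, $v=\infty$ a.e. in $B$. The claim follows by connectedness.

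Any $c\ge0$ can be approximated in $L^p(\Omega)$ by a function $c_1\ge0$ which vanishes outside finitely many cells and has $c_1\mu^+\not\equiv0$. Fix such a $c_1$, and $f_0\in\D$. By Proposition \ref{test} and Remark \ref{ball}, there is $T$ such that $t^*<T$ for all pairs near $(c_1,f_0)$. As $P$ runs over the plateaus, $c_1\chi_P$ runs over a finite set. Since $\partial\D$ is closed and nowhere dense, there is $f_1$, arbitrarily close to $f_0$, such that none of the functions $f_1+Tc_1\chi_P$ lies in $\partial\D$. Their distances to $\partial\D$ have a positive lower bound. Hence $T$ is not resonant for any pair near $(c_1,f_1)$, and Proposition \ref{criterion} applies to all these pairs.
\end{proof}

For Theorem \ref{generic} we need two more lemmas. The first holds for every source and does not use (H2).

\begin{lemma}\label{approx}
Let $c\ge0$, $f\in\D$ and $0<\eps<t^*<\infty$. For every small $\lambda$ there are $u\in X$ and $\tilde f\in L^p(\Omega)$ with $Fu=\lambda cu+\tilde f$ and $u\ge u_0-1/2$, such that, as $\lambda\to0$,
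$$
\lambda\|u\|_\infty\to t^*,\qquad\|\tilde f-f\|_p\le2\eps\|c\|_p+o(1).
$$
\end{lemma}

\begin{proof}
Fix $\delta>0$ so small that $\un w=S(f-\delta c)$ exists and $\un w\ge u_0-1/2$. Let $t_n\uparrow t^*$, $u_n=S(f+t_nc)\ge u_0$ and $M_n=\sup u_n$. Since $f+t^*c\notin\D$, Lemma \ref{open}(ii) shows that $M_n\to\infty$. We may assume \eqref{profile}. Put $M=t^*/\lambda$ and $M'=M+\|\un w\|_\infty$. By Fatou's lemma we can choose $n=n(\lambda)$ such that $M_n\ge M'$ and the set
$$
Z_\lambda=\{\eps/\lambda<M_n-u_n<M'\}
$$
has measure at most $|\{\eps/\lambda\le v<\infty\}|+\lambda$. Then $|Z_\lambda|\to0$ as $\lambda\to0$.

Let $y=u_n-M_n+M$ and $E=\{y>\un w\}$. Put $\kappa(s)=t^*-\eps\min\{(s-M)^+,1\}$ and
$$
\sigma(x,s)=\begin{cases}\kappa(s)&\mbox{if }x\in E,\\ \min\big\{\kappa(s),\max\{\lambda s,-\delta\}\big\}&\mbox{if }x\notin E.\end{cases}
$$
We solve $Fu=f+c\,\sigma(x,u)$. The function $\un u=\max\{y,\un w\}$ has supremum $M$, and $\un u^+\in H^1_0(\Omega)$. It is a subsolution, because Kato's inequality gives
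$F\un u\le f+t^*c\chi_E-\delta c\chi_{E^c}$.
With $\ov w=S(f+(t^*-\eps)c)$, the function $\ov u=M+1+\ov w+\|\ov w\|_\infty$ is a supersolution. Lemma \ref{subsuper} gives a solution with $\un u\le u\le\ov u$, and so $\lambda\|u\|_\infty\to t^*$.

Set $\tilde f=f+c(\sigma(x,u)-\lambda u)$. For small $\lambda$ we have $-\delta\le\lambda u\le t^*+\eps$, while $t^*-\eps\le\kappa\le t^*$. So $|\sigma-\lambda u|\le2\eps$ on $E^c$. On $E\setminus Z_\lambda$ we have $\lambda u\ge\lambda y\ge t^*-\eps$, and the same bound holds. On $Z_\lambda$ the function $\sigma-\lambda u$ is bounded uniformly in $\lambda$. The estimate of $\tilde f-f$ follows.
\end{proof}

\begin{lemma}\label{smooth}
Under (H2), the map $S:\D\to L^\infty(\Omega)$ is of class $C^1$, and each derivative $S'(g)$ is a compact operator.
\end{lemma}

\begin{proof}
Let $g\pm h$ lie in a small ball in $\D$. Put $u_\pm=S(g\pm h)$ and $w=(u_+-u_-)/2$, so that $\|w\|_\infty\le C\|h\|_p$. For $K=\pm m/\nu$ let
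$$
U=\tfrac12(u_++u_-)+\tfrac K2w^2,\qquad\alpha=\tfrac12(1+Kw)\in[0,1].
$$
Then $\nabla U=\alpha\nabla u_++(1-\alpha)\nabla u_-$ and
$$
LU=\alpha Lu_++(1-\alpha)Lu_--K\langle A\nabla w,\nabla w\rangle .
$$
By (H2), $\alpha H(x,\nabla u_+)+(1-\alpha)H(x,\nabla u_-)$ differs from $H(x,\nabla U)$ by at most $m|\nabla w|^2$. Hence $FU\le g+Kwh$ if $K=m/\nu$, and $FU\ge g+Kwh$ if $K=-m/\nu$. Comparing $U$ with $Sg$ by Lemma \ref{comp}, we obtain
$$
\|S(g+h)+S(g-h)-2Sg\|_\infty\le C\|h\|_p^2 .
$$
A continuous map with this property is $C^{1,1}$. Indeed, compose it with a linear functional of norm one and restrict it to a finite-dimensional affine subspace. The result is both semiconvex and semiconcave, hence $C^{1,1}$, with constants independent of these choices.

Finally, $Sg=J(g+Sg)$, so $S$ maps small balls to relatively compact sets. Its derivatives are therefore compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
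For any $f\in\D$, (b) implies (a) by Lemma \ref{open}(iii) and Lemma \ref{level}.

For rationals $0<\alpha<\beta$ and integers $k\ge1$, consider those $f\in\D$ for which, for some $\lambda<1/k$, problem \eqref{P} has a solution with $u\ge Sf-1$ and $\alpha<\lambda\|u\|_\infty<\beta$. Let $O=O_{\alpha,\beta,k}$ be the interior of this set. We claim that
\begin{equation}\label{claim}
f\in\D\ \mbox{ and }\ \alpha<t^*<\beta\quad\Longrightarrow\quad f\in\ov O .
\end{equation}
Take $\eps$ and then $\lambda$ small in Lemma \ref{approx}, and put $g=\lambda cu+\tilde f\in\D$. The map $\Psi_\lambda(h)=h-\lambda cSh$, from $\D$ to $L^p(\Omega)$, sends $g$ to $\tilde f$. For every $h$, the function $Sh$ solves \eqref{P} with source $\Psi_\lambda(h)$. By Lemma \ref{smooth} and the Riesz--Schauder theory, $I-\lambda'cS'(g)$ is invertible for some $\lambda'$ arbitrarily close to $\lambda$. By the inverse function theorem, $\Psi_{\lambda'}$ maps each small neighborhood of $g$ onto a neighborhood of $\Psi_{\lambda'}(g)$. The inequalities required of the solution hold strictly at $g$, and they persist by continuity of $S$. So $\Psi_{\lambda'}(g)\in O$. This point is as close to $f$ as we wish, which proves \eqref{claim}.

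The sets $\partial O_{\alpha,\beta,k}$ are closed and nowhere dense. Let $\mathcal G$ be the complement in $\D$ of their union; it is a dense $G_\delta$ by Baire's theorem. If $f\in\mathcal G$ and $t^*<\infty$, then by \eqref{claim} $f\in O_{\alpha,\beta,k}$ whenever $\alpha<t^*<\beta$. Letting $k\to\infty$ and $\alpha,\beta\to t^*$ gives (b), with $\lambda_n\|u_n\|_\infty\to t^*$.
\end{proof}

\section{Final Remarks}\label{final}

We first show that exceptional sources do occur in Theorem \ref{generic}. In the example, blow-up for \eqref{Q} depends on the values of the source arbitrarily close to the boundary, where $\lambda u$ is small.

\begin{proposition}\label{counter}
Let $\Omega=(0,2)$, $A=1$, $c=1$ and $f=0$. There is $H$ satisfying (H1) and (H2) such that $t^*<\infty$ and yet, for each $K>0$ and all small $\lambda$, the only solution of \eqref{P} with $\lambda\|u\|_\infty\le K$ is $u=0$.
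\end{proposition}

\begin{proof}
Let $\omega(x)=x^{-2}$, and $a(x)=(-1)^j$ for $j^2\le1/x<(j+1)^2$. Take $\vartheta\in C_c^\infty(\frac12,\frac32)$ with $0\le\vartheta\le1=\vartheta(1)$. For $0<x<1$ define
$$
H(x,\xi)=-(\xi^+)^2+\vartheta(\xi/\omega)\big[\xi^2-\omega'-1+a\omega(\xi-\omega)\big],
$$
and put $H(x,\xi)=H(2-x,-\xi)$ for $1<x<2$. Since $|\omega'|+1\le3\omega^2$, the derivative $H_{\xi\xi}$ is bounded. Also $H=H_\xi=0$ at $\xi=0$. So (H1) and (H2) hold. Any solution $u$ is in $W^{2,1}$, and $\xi=u'$ is bounded.

Suppose that \eqref{Q} has a solution for a large constant $g=t$. By uniqueness it is symmetric, so $\xi(1)=0$. As $H$ is bounded for $\frac12\le x\le1$ and $\xi\le4$, we must have $\xi\ge\omega$ at some point of $[\frac12,1]$. But $-\omega'=H(x,\omega)+1$, so by comparison $\xi\ge\omega$ everywhere to the left of that point. This is impossible, and thus $t^*<\infty$.

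By Lemma \ref{open}(iii) it remains to exclude solutions with $\eps_0\le\lambda\|u\|_\infty\le K$ and $\lambda$ small. By symmetry, suppose $|u|$ is largest at $\bar x\le1$. On $(0,1)$ we have $H=0$ for $\xi\le0$ and $H\le0$ for $\xi\ge3\omega/2$. Since $\xi(\bar x)=0$, this gives
\begin{equation}\label{slope}
-K\le\xi\le\tfrac32\omega+K\qquad\mbox{on }(0,\bar x).
\end{equation}
In particular $u(\bar x)\ge-K$, and hence $u(\bar x)\ge\eps_0/\lambda$.

Fix $x_0$ with $\omega(x_0)=2K+2$. At a point $x\le x_0$ where $\xi=\omega/2$ we have $\xi'=\xi^2-\lambda u>0>\omega'$. So there is $x_1\in(0,x_0]$ with $\xi\le\omega/2$ on $(0,x_1]$ and $\xi>\omega/2$ on $(x_1,x_0)$. Put $s_1=1/x_1$. On $(0,x_1)$ we have $-\xi'\le K-(\xi^+)^2$, so by comparison $\xi\le\sqrt K+(x_1-x+x_1^2)^{-1}$. Therefore
\begin{equation}\label{log}
u\le\sqrt K+\log(1+s_1)\qquad\mbox{on }(0,x_1].
\end{equation}
Integrating $\xi>\omega/2$ over $(x_1,x_0)$ gives $s_1\le C/\lambda$. Then \eqref{log} shows that $\bar x>x_1$, hence $\bar x\ge x_0$. Integrating \eqref{slope} over $(x_1,\bar x)$ gives $s_1\ge1/(C\lambda)$.

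Consider $y=\xi-\omega$ as a function of $s=1/x$ in $I=[s_1-10\sqrt{s_1},s_1]$. There $\omega/2\le\xi\le2\omega$, so $|y|\le s_1^2$ and $\lambda u\le C\sqrt\lambda\le1/2$. With $\vartheta=\vartheta(\xi/\omega)$, the equation reads
$$
\omega\,\frac{dy}{ds}=(1-\vartheta)(\omega'-\xi^2)+\vartheta(a\omega y-1)+\lambda u .
$$
So $dy/ds<0$ when $\omega|y|<1/2$, and once $y$ is negative it stays negative. Since $\omega'\le-1$ and $\xi^2\ge\omega|y|/2$, we also have
$$
\frac{dy}{ds}\le-\tfrac12\big(s_1^{-2}+|y|\big)\qquad\mbox{wherever }ay\le0 .
$$
Hence $ay\le0$ cannot hold on a subinterval of $I$ longer than $4\log(1+s_1^4)$. But $I$ contains an interval on which $a=-1$ followed by one on which $a=1$, both longer than $\sqrt{s_1}$. So $y$ becomes negative in the first, and then $ay<0$ throughout the second. This is a contradiction.
\end{proof}

Our results concern small $\lambda$ and solutions of size $O(1/\lambda)$. Neither Theorem \ref{convex}(ii) nor Proposition \ref{counter} excludes larger solutions, and our method gives no information about them.

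\begin{open}
Suppose that $H(x,\cdot)$ is convex and $t^*=\infty$. When does \eqref{P} have solutions with $\lambda\to0$ and $\lambda\|u\|_\infty\to\infty$?
\end{open}

The function $H$ in Proposition \ref{counter} is not homogeneous in the gradient. We do not know whether exceptional data occur for \eqref{model}.

\begin{open}
Let $H=\mu(x)|\xi|^2$ with $\mu$ bounded and continuous, $c\ge0$ and $c\mu^+\not\equiv0$. Does \eqref{P} have two solutions for every $f\in\D$ and all small $\lambda$?
\end{open}

\end{document}
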